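\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\exc}{\le_{\operatorname{exc}}}
\newcommand{\Nram}{N_{\operatorname{ram}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Ramification and a sharp second main theorem for algebroid curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: Primary 32H30; Secondary 30D35, 11J97, 14H30}

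\begin{abstract}
We study $d$-valued algebroid curves in $\PP^n$ whose monodromy is primitive and whose coordinates are linearly independent over the meromorphic functions on $\C$. For these curves we prove the second main theorem, truncated at level $n$, with the constant $d(n+1)$. This constant is optimal for every $n$ and every possible $d$.

The proof rests on a sharp form of Ullrich's ramification theorem, which improves the classical bound by a factor $n$. The method also gives an explicit and optimal Schmidt--Wirsing inequality over function fields under the same hypotheses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a connected Riemann surface and $\pi:M\to\C$ a proper holomorphic map of degree $d$. A holomorphic map $f:M\to\PP^n$ is called a \emph{$d$-valued algebroid curve}. For $d=1$, Cartan's theorem \cite{Car} bounds the total defect of a linearly nondegenerate curve by $n+1$. For $n=1$, the theorem of Selberg, Ullrich and Valiron \cite{Sel,Ull,Val} bounds it by $2d$. Both bounds are sharp, and they suggest the following common generalization.

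\begin{question}\label{question}
Let $f$ be a transcendental, linearly nondegenerate, $d$-valued algebroid curve in $\PP^n$. Do the defects of $f$ along hyperplanes in general position sum to at most $d(n+1)$?
\end{question}

In Vojta's dictionary, algebroid curves correspond to algebraic points of bounded degree, and the case $n=1$ corresponds to Wirsing's theorem; see Ru \cite{Ru}. Question~\ref{question} is the analytic form of the problem of finding the best constant in the subspace theorem for such points. Levin \cite{Lev} proved Schlickewei's conjecture that a finite constant exists, and \cite[Section 7]{Lev} contains conjectures and examples concerning its value.

Two bounds are available in general. Cartan's method works on $M$ at the cost of a ramification term (see \cite{Sto,Nog,NW}). Combined with Ullrich's estimate for that term, it gives the constant
\begin{equation}\label{classical}
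(n+1)\bigl(1+n(d-1)\bigr),
\end{equation}
with counting functions truncated at level $n$. Alternatively, one can pass to the single-valued curve formed by the Chow forms of the fibres. The method of Eremenko and Sodin \cite{ES} then gives the constant $2dn$ without truncation, as does the recent Cartan--Nochka theorem for divisors \cite{NC}. For $d,n\ge2$, both constants exceed $d(n+1)$.

In this paper we answer Question~\ref{question}, in every dimension and with truncation, for curves whose $d$ values are spread out in $\PP^n$. To make this precise, let $K$ and $L$ be the fields of meromorphic functions on $\C$ and on $M$, so that $[L:K]=d$. Write $f=(x_0:\cdots:x_n)$ with $x_j\in L$. For $K$-subspaces $A,B\subset L$, let $AB$ denote the $K$-span of the products $ab$.

\begin{definition}\label{def}
Put $V=Kx_0+\cdots+Kx_n$ and $k=\dim_KV-1$. We call $k$ the \emph{span} of $f$. It is the dimension of the linear span of the values of $f$ on a general fibre of $\pi$. We say that $f$ is \emph{balanced} if
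\begin{equation}\label{balanced}
\dim_K FV\ge\dim_KF+k
\end{equation}
for every intermediate field $K\subset F\subset L$ with $FV\ne L$.
\end{definition}

\begin{remark}\label{rem:balanced}
\begin{enumerate}
\item If $\pi$ has primitive monodromy, then there is no field strictly between $K$ and $L$, so \emph{every} $f$ is balanced. This applies whenever $d$ is prime.
\item Whatever the monodromy, $f$ is balanced if any $k+1$ of its values on a general fibre are linearly independent. Indeed, $\dim_FFV$ is the rank of a set of $[L:F]$ such values. So $FV\ne L$ forces $\dim_FFV=k+1$, which implies \eqref{balanced}.
\end{enumerate}
\end{remark}

Hyperplanes are in \emph{$m$-subgeneral position} if any $m+1$ of them have empty intersection. The case $m=n$ is general position. With the notation of Section~\ref{sec:prelim}, our main theorem reads as follows.

\begin{theorem}\label{main}
Let $f:M\to\PP^n$ be a balanced $d$-valued algebroid curve of span $n$. Let $H_1,\dots,H_q$ be hyperplanes in $m$-subgeneral position, where $m\ge n$. Then
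\begin{equation}\label{mainineq}
\bigl(q-d(2m-n+1)\bigr)T_f(r)\exc\sum_{j=1}^qN^{[n]}_f(H_j,r)+S_f(r).
\end{equation}
In particular, if the $H_j$ are in general position and $T_f(r)/\log r\to\infty$, then their defects truncated at level $n$ sum to at most $d(n+1)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item A curve of span $n$ has $d\ge n+1$. For every such $d$ and $n$, Example~\ref{ex} gives a curve with monodromy group $S_d$ that attains the bound $d(n+1)$, even for the untruncated defects.
\item The theorem does not settle Question~\ref{question} in full. It does not cover linearly nondegenerate curves of span $k<n$, and for unbalanced curves of span $n$ we obtain only Theorem~\ref{general} below. We prove nothing over number fields.
\end{enumerate}
\end{remark}

The new ingredient is a bound for the counting function $\Nram$ of the ramification divisor of $\pi$. Ullrich's theorem states that $\Nram(r)\le2(d-1)T_f(r)+O(1)$ when $f$ separates a general fibre. We show that each further dimension spanned by the values lowers this bound.

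\begin{theorem}\label{ram}
Let $f:M\to\PP^n$ be a balanced $d$-valued algebroid curve of span $k\ge1$. Then
\[
\Nram(r)\le\frac{2(d-1)}{k}\,T_f(r)+O(1).
\]
The coefficient is optimal for all $1\le k\le d-1$.
\end{theorem}

Without the balancing condition we can still replace \eqref{classical} by a constant that is linear in $n$.

\begin{theorem}\label{general}
Let $f:M\to\PP^n$ be a $d$-valued algebroid curve of span $n$ such that the ratios $x_i/x_j$ generate $L$ over $K$. Let $H_1,\dots,H_q$ be hyperplanes in general position. Then
\[
(q-2dn-1)\,T_f(r)\exc\sum_{j=1}^qN^{[n]}_f(H_j,r)+S_f(r).
\]
\end{theorem}

Definition~\ref{def} also makes sense for a finite morphism $\pi:C\to B$ of smooth connected complex projective curves, with $K=\C(B)$ and $L=\C(C)$. In that setting we obtain an inequality with no $\varepsilon$ and an explicit error term. We write $\deg f=\deg f^*\mathcal O(1)$.

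\begin{theorem}\label{ff}
Let $\pi:C\to B$ have degree $d$, let $g$ be the genus of $B$, and let $f:C\to\PP^n$ be balanced of span $k\ge1$.
\begin{enumerate}
\item The ramification divisor of $\pi$ has degree at most $2(d-1)\deg f/k$.
\item If $k=n$, then for every finite set $S\subset B$ and all hyperplanes $H_1,\dots,H_q$ in general position,
\[
\sum_{j=1}^q\sum_{p\in\pi^{-1}(S)}\ord_pf^*H_j\le d(n+1)\deg f+d\binom{n+1}2\bigl(2g-2+|S|\bigr).
\]
\end{enumerate}
For every $d\ge n+1$, equality holds in {\rm(2)} for curves of arbitrarily large degree.
\end{theorem}

To explain the proof of Theorem~\ref{ram}, recall that Ullrich's estimate comes from the discriminant $\prod_{i<j}(w_i-w_j)^2$ of the $d$ values of an algebroid function. We need an analogue for $d$ points of $\PP^k$ whose degree in each point is only $(d-1)/k$ times its order of vanishing along the diagonals. Separating the points by hypersurfaces, as in Castelnuovo's genus bound \cite[Chapter III]{ACGH}, gives the ratio $\lceil(d-1)/k\rceil$. The rounding costs up to $n^2-1$ in the second main theorem.

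We avoid the rounding by passing to the Gale transform of the points (see \cite{EP}). Multiplication by the coordinates turns the Gale transform into a tuple of matrices. The linear Kneser theorem of Hou, Leung and Xiang \cite{HLX} shows that this tuple is semistable, and an invariant that does not vanish on it provides the required polynomial. Addition theorems in field extensions have been used before to bound successive minima and scrollar invariants, notably by Vemulapalli \cite{Vem}.

Section~\ref{sec:prelim} recalls Nevanlinna theory on coverings. The polynomial just described is constructed in Section~\ref{sec:ram}, where the inequality of Theorem~\ref{ram} is proved. Section~\ref{sec:main} gives the extremal example and the proofs of Theorems~\ref{main} and~\ref{general}. Theorem~\ref{ff} is proved in Section~\ref{sec:ff}.

\section{Preliminaries from Nevanlinna theory}\label{sec:prelim}

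For a function $u$ and a divisor $E=\sum_pE(p)\,p$ on $M$, and for $r\ge1$, set
\[
\langle u\rangle_r=\frac1d\int_0^{2\pi}\sum_{\pi(p)=re^{i\theta}}u(p)\,\frac{d\theta}{2\pi},
\qquad
N(E,r)=\frac1d\int_1^r\sum_{|\pi(p)|<t}E(p)\,\frac{dt}t .
\]
Jensen's formula, applied to the norm from $L$ to $K$, gives
\begin{equation}\label{jensen}
\langle\log|h|\rangle_r=N(\operatorname{div}h,r)+O(1)\qquad(0\ne h\in L).
\end{equation}
Let $e_p$ be the ramification index of $\pi$ at $p$. Put $\Ram=\sum_p(e_p-1)\,p$ and $\Nram(r)=N(\Ram,r)$.

Line bundles on $M$ are trivial, so we may take the coordinates $x=(x_0,\dots,x_n)$ of $f$ to be holomorphic without common zeros. Put $T_f(r)=\langle\log\|x\|\rangle_r$. Let $H$ be a hyperplane not containing $f(M)$, defined by a linear form $\ell$ of norm one. Put
\[
\lambda_H=\log\frac{\|x\|}{|\ell(x)|}\ge0,\qquad m_f(H,r)=\langle\lambda_H\rangle_r,\qquad N_f(H,r)=N(f^*H,r).
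\]
The function $N_f^{[n]}(H,r)$ is defined in the same way, with each multiplicity $\nu$ replaced by $\min(\nu,n)$. By \eqref{jensen},
\begin{equation}\label{fmt}
m_f(H,r)+N_f(H,r)=T_f(r)+O(1).
\end{equation}
The defect of $H$ is $1-\limsup N_f(H,r)/T_f(r)$, and the truncated defect is defined using $N_f^{[n]}$. We write $S_f(r)$ for a term $O(\log^+T_f(r)+\log r)$, and $\exc$ for an inequality valid outside a set of finite Lebesgue measure.

We use the lemma on the logarithmic derivative for algebroid functions \cite{Val,Sel}. It says that if $h\ne0$ is a ratio of two linear forms in $x$, then
\begin{equation}\label{ldl}
\bigl\langle\log^+|h^{(i)}/h|\bigr\rangle_r\exc S_f(r)\qquad(i\ge1),
\end{equation}
where derivatives are taken with respect to $z=\pi(p)$.

The next statement is Cartan's inequality on a covering. We include its proof because the exact coefficient of $\Nram$ matters. Call a set $J$ of indices \emph{independent} if the forms $\ell_j$ defining $H_j$, $j\in J$, are linearly independent.

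\begin{lemma}\label{cartan}
Let $f$ be linearly nondegenerate and let $H_1,\dots,H_q$ be hyperplanes with empty intersection. There is an effective divisor $E$ on $M$ such that
\begin{equation}\label{Elocal}
E(p)\ge\sum_{j\in J}(\ord_pf^*H_j-n)^+
\end{equation}
for every $p\in M$ and every independent $J$, and
\begin{equation}\label{cartanineq}
\Bigl\langle\max_J\sum_{j\in J}\lambda_{H_j}\Bigr\rangle_r+N(E,r)\exc(n+1)T_f(r)+\binom{n+1}2\Nram(r)+S_f(r),
\end{equation}
where the maximum is over all independent $J$.
\end{lemma}

\begin{proof}
Every independent set lies in one of size $n+1$, so it suffices to consider those. Let $W\not\equiv0$ be the Wronskian of $x_0,\dots,x_n$ with respect to $z$, and let $W_t$ be the Wronskian with respect to a local coordinate $t$. Then $W=(dz/dt)^{-\binom{n+1}2}W_t$. Hence
\[
\operatorname{div}W=E-\binom{n+1}2\Ram,
\]
where $E$ is the effective divisor given locally by $W_t$. Replacing the $x_i$ by the $\ell_j(x)$, $j\in J$, multiplies the Wronskian by a nonzero constant. Expanding the determinant then gives \eqref{Elocal}.

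Put $h_j=\ell_j(x)/x_0$. For each $J$,
\[
\sum_{j\in J}\lambda_{H_j}=(n+1)\log\|x\|-\log|W|+\log\bigl|\det(h_j^{(i)}/h_j)_{0\le i\le n,\,j\in J}\bigr|+O(1).
\]
Take the maximum over $J$, average, and apply \eqref{jensen} and \eqref{ldl}.
\end{proof}

For subgeneral position we need Nochka's weights.

\begin{theorem}[Nochka \cite{Noc}; see {\cite[Chapter 4]{NW}}]\label{nochka}
Let $H_1,\dots,H_q\subset\PP^n$ be in $m$-subgeneral position, with $q>2m-n+1$. There are numbers $\omega_j\in(0,1]$ such that, with $\omega=\max_j\omega_j$, the following hold.
\begin{enumerate}
\item $\sum_j\omega_j=\omega(q-2m+n-1)+n+1$, and $\omega\ge(n+1)/(2m-n+1)$.
\item For every set $I$ of at most $m+1$ indices and all real $c_j\ge0$, there is an independent $J\subset I$ with $\sum_{j\in I}\omega_jc_j\le\sum_{j\in J}c_j$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{ram}}\label{sec:ram}

\subsection{Algebraic lemmas}

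In this subsection $L/K$ is any field extension of degree $d$ with $\C\subset K$. Let $\Omega$ be an algebraic closure of $K$, and let $\sigma_1,\dots,\sigma_d:L\to\Omega$ be the $K$-embeddings. We use two known results.

\begin{theorem}[Hou--Leung--Xiang \cite{HLX}]\label{kneser}
Let $A,B\subset L$ be nonzero $K$-subspaces, and let $F$ be the field $\{c\in L:cAB\subset AB\}$. Then
\[
\dim_KAB\ge\dim_KA+\dim_KB-\dim_KF.
\]
\end{theorem}

\begin{theorem}[King {\cite[Proposition 3.1]{King}}]\label{king}
Let $\mathbf A=(A_0,\dots,A_k)$ be a tuple of $b\times a$ matrices over $\Omega$. Suppose that
\[
a\dim(A_0U'+\cdots+A_kU')\ge b\dim U'
\]
for every subspace $U'\subset\Omega^a$. Then some homogeneous polynomial $\Psi$ of positive degree on the space of such tuples is invariant under $SL_b\times SL_a$ and satisfies $\Psi(\mathbf A)\ne0$.
\end{theorem}

The invariants over $\Omega$ are spanned by those over $\C$, so we may take $\Psi$ to have complex coefficients. If $\Psi$ has degree $t$, then invariance and homogeneity give
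\begin{equation}\label{weights}
\Psi(P\mathbf AQ)=(\det P)^{t/b}(\det Q)^{t/a}\,\Psi(\mathbf A)\qquad(P\in GL_b,\ Q\in GL_a).
\end{equation}

\begin{lemma}\label{growth}
Let $V\subset L$ be a $K$-subspace of dimension $k+1$. Let $A\ne0$ be a $K$-subspace with $AV\ne L$.
\begin{enumerate}
\item If $V$ satisfies the balancing condition of Definition~\ref{def}, then $\dim_KAV\ge\dim_KA+k$.
\item If the ratios of elements of $V$ generate $L$ over $K$, then $\dim_KAV\ge\dim_KA+(k+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\{c\in L:cAV\subset AV\}$. For $0\ne a\in A$ we have $aFV\subset AV$, so $FV\ne L$ and $F\ne L$. Since $A\cdot FV=AV$, Theorem~\ref{kneser} gives
\[
\dim_KAV\ge\dim_KA+\dim_KFV-\dim_KF.
\]
This proves (1). In case (2), the ratios do not all lie in $F$, so $\dim_FFV\ge2$. Therefore $\dim_KFV-\dim_KF\ge\frac12\dim_KFV\ge(k+1)/2$.
\end{proof}

Let $X=(X_{i\nu})$ be a $d\times(k+1)$ matrix of indeterminates, with rows $X_1,\dots,X_d$ and columns indexed by $0\le\nu\le k$. Let $I_{ij}\subset\C[X]$ be the ideal generated by the entries of $X_i-X_j$.

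\begin{definition}
A polynomial $\Phi\in\C[X]$ has \emph{type $(\alpha,\beta)$} if it is symmetric in the rows, homogeneous of degree $\alpha$ in each row, and belongs to $I_{ij}^\beta$ for all $i\ne j$.
\end{definition}

The following proposition is the main step of the paper.

\begin{proposition}\label{vandermonde}
Let $V\subset L$ be a balanced $K$-subspace with basis $x_0,\dots,x_k$, where $k\ge1$. There are an integer $s\ge1$ and a polynomial $\Phi$ of type $(2s(d-1),2sk)$ that does not vanish at the matrix $X^*=(\sigma_ix_\nu)$.
\end{proposition}

\begin{proof}
The matrix $X^*$ has rank $k+1$. If $d=k+1$, take $s=1$ and $\Phi=(\det X)^{2k}$. From now on assume that
\[
a:=d-k-1\ge1,\qquad b:=d-1=a+k.
\]

For a matrix $X$ of rank $k+1$ over $\C$ or $\Omega$, consider the following spaces of vectors of length $d$:
\[
U_X=\Bigl\{u:\sum_iu_iX_i=0\Bigr\},\qquad Z=\Bigl\{v:\sum_iv_i=0\Bigr\}.
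\]
They have dimensions $a$ and $b$. For $0\le\nu\le k$, the rule $u\mapsto(u_iX_{i\nu})_i$ defines a linear map $U_X\to Z$.

Fix the basis $e_i-e_d$, $i<d$, of $Z$. If $R$ is a set of $k+1$ rows with $\det X_R\ne0$, then $U_X$ has the basis
\[
u^j=e_j-\sum_{i\in R}(X_jX_R^{-1})_i\,e_i\qquad(j\notin R).
\]
Let $\mathbf A(X,R)$ be the tuple of $b\times a$ matrices of our $k+1$ maps in these bases.

\smallskip\noindent\emph{Step 1: semistability at $X^*$.}
Identify the algebra $L\otimes_K\Omega$ with $\Omega^d$ by means of the $\sigma_i$. Then $U_{X^*}=U\otimes_K\Omega$, where
\[
U=\{y\in L:\Tr_{L/K}(yV)=0\},
\]
and our maps are multiplication by $x_0,\dots,x_k$. For an $\Omega$-subspace $U'\subset U_{X^*}$, put
\[
\gamma(U')=a\dim U'V-b\dim U'.
\]
We claim that $\gamma\ge0$.

We have $(U'+U'')V=U'V+U''V$ and $(U'\cap U'')V\subset U'V\cap U''V$. Hence
\[
\gamma(U'+U'')+\gamma(U'\cap U'')\le\gamma(U')+\gamma(U'').
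\]
So the subspaces minimizing $\gamma$ are closed under sums, and there is a largest one. The function $\gamma$ is invariant under $\operatorname{Gal}(\Omega/K)$, acting on the second factor of $L\otimes_K\Omega$. By Galois descent, the largest minimizer is $U_0\otimes_K\Omega$ for a $K$-subspace $U_0\subset U$.

If $U_0=0$, the claim holds. Otherwise put $c=\dim_KU_0\le a$. The space $U_0V$ lies in the kernel of the trace, so $U_0V\ne L$. By Lemma~\ref{growth}(1),
\[
\min\gamma\ge a(c+k)-(a+k)c=k(a-c)\ge0.
\]
This proves the claim.

Choose $R$ with $\det X_R^*\ne0$. Theorem~\ref{king} provides an invariant $\Psi$ with complex coefficients such that $\Psi(\mathbf A(X^*,R))\ne0$. After replacing $\Psi$ by a power, we may assume that its degree is $2sab$ for an integer $s\ge1$. Then \eqref{weights} becomes
\begin{equation}\label{weights2}
\Psi(P\mathbf AQ)=(\det P)^{2sa}(\det Q)^{2sb}\,\Psi(\mathbf A).
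\end{equation}

\smallskip\noindent\emph{Step 2: the polynomial $\Phi$.}
On the open set $\det X_R\ne0$, define
\[
\Phi(X)=(\det X_R)^{2sb}\,\Psi(\mathbf A(X,R)).
\]
Let $R'$ be another set of $k+1$ rows with $\det X_{R'}\neq0$. Then $\mathbf A(X,R)=\mathbf A(X,R')Q$, where $Q$ is formed by the coordinates outside $R'$ of the vectors $u^j$, $j\notin R$. By the identity for complementary minors, $\det Q=\pm\det X_{R'}/\det X_R$. So \eqref{weights2} shows that $\Phi$ does not depend on $R$.

Thus $\Phi$ is regular on the set of matrices of rank $k+1$. The complement of this set has codimension $d-k\ge2$, so $\Phi$ is a polynomial. By construction, $\Phi(X^*)\ne0$.

A permutation of the rows permutes the vectors $u^j$, changes $\det X_R$ at most by a sign, and acts on $Z$ with determinant $\pm1$. All the exponents involved are even, so $\Phi$ is symmetric.

Given a row $j$, choose $R$ with $j\notin R$. Multiplying $X_j$ by a scalar multiplies the column indexed by $j$ in each matrix of $\mathbf A(X,R)$ by that scalar. It leaves the other columns and $\det X_R$ unchanged. By \eqref{weights2}, $\Phi$ is homogeneous of degree $2sb=2s(d-1)$ in $X_j$.

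\smallskip\noindent\emph{Step 3: vanishing along the diagonals.}
By symmetry it suffices to treat $I_{12}$. Let $X^0$ be a general complex matrix with $X^0_1=X^0_2$. Since $d-1\ge k+1$, we can choose $R$ with $1\in R$, $2\notin R$ and $\det X^0_R\ne0$. At $X^0$ we have $u^2=e_2-e_1$, and each of our maps sends this vector to a multiple of $e_2-e_1$.

Put $u^2$ first in the basis of $U_X$, and use a constant basis of $Z$ that begins with $e_2-e_1$. This changes $\Psi(\mathbf A)$ only by a nonzero constant factor. For an arbitrary matrix $Y$, let $\mathbf A(\epsilon)$ be the resulting tuple at $X^0+\epsilon Y$. It is holomorphic near $\epsilon=0$, and all its entries in positions $(i,1)$ with $i\ge2$ vanish at $\epsilon=0$. Therefore
\[
\mathbf A'(\epsilon)=\diag(\epsilon,1,\dots,1)\,\mathbf A(\epsilon)\,\diag(\epsilon^{-1},1,\dots,1)
\]
is also holomorphic near $0$. By \eqref{weights2},
\[
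\Psi(\mathbf A(\epsilon))=\epsilon^{2s(b-a)}\,\Psi(\mathbf A'(\epsilon))=O(\epsilon^{2sk}).
\]
So $\Phi$ vanishes to order at least $2sk$ at a general point of the linear space $X_1=X_2$. This means that $\Phi\in I_{12}^{2sk}$.
\end{proof}

\subsection{Proof of Theorem \ref{ram}}

We return to the covering $\pi:M\to\C$. Let $y=(x_0,\dots,x_k)$ be a vector of holomorphic functions on $M$, and let $\Phi$ have type $(\alpha,\beta)$. For $z\in\C$ with $\pi^{-1}(z)=\{p_1,\dots,p_d\}$, listed with multiplicity, put
\[
\Delta(z)=\Phi\bigl(y(p_1),\dots,y(p_d)\bigr).
\]
By symmetry $\Delta$ is single-valued. It is holomorphic away from the branch values and locally bounded, hence entire. As an element of $K$, it equals $\Phi(\sigma_ix_\nu)$.

\begin{lemma}\label{order}
For every $z_0\in\C$,
\[
\ord_{z_0}\Delta\ge\frac\beta2\sum_{\pi(p)=z_0}(e_p-1).
\]
\end{lemma}

\begin{proof}
At each $p$ over $z_0$, choose a local coordinate $t$ with $z-z_0=t^{e_p}$. Write $y=y_p(t)$ near $p$. Assign the $d$ sheets to the points $p$, with sheet $i$ belonging to $p(i)$. Consider the convergent power series
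\[
G(t_1,\dots,t_d)=\Phi\bigl(y_{p(1)}(t_1),\dots,y_{p(d)}(t_d)\bigr)
\]
in independent variables.

If $i\ne j$ and $p(i)=p(j)=p$, then $t_i-t_j$ divides $y_p(t_i)-y_p(t_j)$. Since $\Phi\in I_{ij}^\beta$, the series $G$ is divisible by $(t_i-t_j)^\beta$. For $i<j$ the elements $t_i-t_j$ are pairwise non-associate primes, so $G$ is divisible by the product of these powers.

We recover $\Delta(z)$ by letting the $t_i$ with $p(i)=p$ run through the $e_p$-th roots of $z-z_0$. Each of the $\binom{e_p}2$ differences attached to $p$ then has size $O(|z-z_0|^{1/e_p})$. Hence $\ord_{z_0}\Delta\ge\beta\sum_p\binom{e_p}2/e_p$, as required.
\end{proof}

\begin{lemma}\label{bound}
Suppose that $x_0,\dots,x_k$ are among the coordinates of $f$ and that $\Delta\not\equiv0$. Then
\[
\Nram(r)\le\frac{2\alpha}\beta\,T_f(r)+O(1).
\]
\end{lemma}

\begin{proof}
By homogeneity, $\log|\Delta(z)|\le\alpha\sum_i\log\|x(p_i)\|+O(1)$. Lemma~\ref{order} and Jensen's formula on $\C$ give
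\[
\frac\beta2\,d\,\Nram(r)\le\int_0^{2\pi}\log|\Delta(re^{i\theta})|\,\frac{d\theta}{2\pi}+O(1)\le\alpha\,d\,T_f(r)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ram}]
Renumber the coordinates so that $x_0,\dots,x_k$ form a $K$-basis of $V$. Apply Lemma~\ref{bound} to the polynomial of Proposition~\ref{vandermonde}. For this polynomial, $2\alpha/\beta=2(d-1)/k$. The optimality of the coefficient is shown in Example~\ref{ex}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec:main}

We first show that the constants in Theorems~\ref{main} and~\ref{ram} cannot be lowered. The example is a classical extremal algebroid function, placed on a rational normal curve.

\begin{example}\label{ex}
Let $\rho$ be a rational function of degree $d\ge2$ with $2d-2$ distinct critical values. After Möbius transformations, we may assume that $0$ and $\infty$ are not critical values and that the set $\Sigma$ of the $2d$ zeros and poles of $\rho$ lies in $\C$. Put
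\[
M=\{(z,w)\in\C\times\PP^1:\rho(w)=e^z\},\qquad\pi(z,w)=z.
\]
The function $w$ makes $M$ an infinite cyclic covering of $\PP^1\setminus\Sigma$. This covering is connected because $\rho$ has a simple zero. The monodromy group of $\pi$ is transitive and generated by transpositions, so it is $S_d$.

For $1\le k\le d-1$, the curve $f_k=(1:w:\cdots:w^k)$ is balanced and has span $k$. The relation $\rho(w)=e^z$ gives $T_{f_1}(r)=r/(\pi d)+O(1)$, where $\pi$ now denotes the number. Counting the solutions of $e^z=c$ for the $2d-2$ critical values $c$, we find
\[
T_{f_k}(r)=\frac{kr}{\pi d}+O(1),\qquad\Nram(r)=\frac{(2d-2)r}{\pi d}+O(\log r).
\]
So Theorem~\ref{ram} is sharp.

Now let $f=f_n$ with $n\le d-1$, and identify linear forms on $\PP^n$ with polynomials in $w$ of degree at most $n$. For $c\in\Sigma$ and $1\le i\le n$, let $H_{c,i}$ be defined by a general element of the space $F_{c,i}$ of such polynomials divisible by $(w-c)^i$.

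These $2dn$ hyperplanes are in general position. To see this, take any family of $\mu\le n+1$ pairs $(c,i)$, of which $\mu_c$ have first entry $c$. The sum of the corresponding spaces $F_{c,i}$ contains $(w-c)^{n-j}$ for all $c$ and all $0\le j<\mu_c$. These $\mu$ polynomials are linearly independent, by the confluent Vandermonde determinant. By Rado's theorem on independent transversals \cite{Rado}, any $n+1$ of the spaces $F_{c,i}$ therefore have linearly independent representatives. Independence is a Zariski open condition, so a general choice works for all families at once.

The function $w$ omits each $c\in\Sigma$, and $\lambda_{H_{c,i}}\ge i\log^+(1/|w-c|)-O(1)$. By \eqref{fmt} for $f_1$,
\[
m_f(H_{c,i},r)\ge i\,T_{f_1}(r)-O(1)=\frac in\,T_f(r)-O(1).
\]
Hence the defects of the $H_{c,i}$ sum to at least $2d\sum_{i=1}^ni/n=d(n+1)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
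A curve of span $n$ is linearly nondegenerate. We may assume that $q>2m-n+1$, since otherwise there is nothing to prove. Let $\omega_j$ and $\omega$ be as in Theorem~\ref{nochka}, and let $E$ be as in Lemma~\ref{cartan}.

At each point of $M$, all but at most $m$ of the numbers $\lambda_{H_j}$ are bounded by a constant depending only on the hyperplanes. Also, at most $m$ of the numbers $\ord_pf^*H_j$ are positive. So Theorem~\ref{nochka}(2) and \eqref{Elocal} give
\[
\sum_j\omega_j\lambda_{H_j}\le\max_J\sum_{j\in J}\lambda_{H_j}+O(1),
\qquad
\sum_j\omega_j(\ord_pf^*H_j-n)^+\le E(p).
\]
Combining these with \eqref{fmt} and \eqref{cartanineq}, we get
\[
\sum_j\omega_j\bigl(T_f(r)-N_f^{[n]}(H_j,r)\bigr)\exc(n+1)T_f(r)+\binom{n+1}2\Nram(r)+S_f(r).
\]
Now apply Theorem~\ref{nochka}(1) and divide by $\omega$. This yields
\begin{equation}\label{withram}
(q-2m+n-1)T_f(r)\exc\sum_jN_f^{[n]}(H_j,r)+\frac{n(2m-n+1)}2\Nram(r)+S_f(r).
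\end{equation}
By Theorem~\ref{ram} with $k=n$, the ramification term is at most
\[
(d-1)(2m-n+1)T_f(r)+O(1).
\]
This proves \eqref{mainineq}. If $T_f(r)/\log r\to\infty$, then $S_f(r)=o(T_f(r))$, and the statement about defects follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $V^j$ be the $K$-span of the monomials of degree $j$ in $x_0,\dots,x_n$. Induction on $j$, using Lemma~\ref{growth}(2), gives
\[
\dim_KV^j\ge\min\Bigl(d,\frac{(j+1)(n+1)}2\Bigr)\qquad(j\ge1).
\]
Hence $V^D=L$ for $D=\lceil2d/(n+1)\rceil-1$. Note that $1\le D\le(2d-1)/(n+1)$.

Choose monomials $P_1,\dots,P_d$ of degree $D$ whose values at $x$ form a $K$-basis of $L$. The polynomial $\Phi=\det(P_j(X_i))^2$ has type $(2D,2)$ and does not vanish at $(\sigma_ix_\nu)$. So Lemma~\ref{bound} gives $\Nram(r)\le2D\,T_f(r)+O(1)$.

The derivation of \eqref{withram} used only linear nondegeneracy. With $m=n$, it now gives the second main theorem with the constant
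\[
n+1+n(n+1)D\le n+1+n(2d-1)=2dn+1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{ff}}\label{sec:ff}

\begin{proof}[Proof of Theorem \ref{ff}]
Put $\mathcal A=f^*\mathcal O(1)$. Choose $k+1$ coordinate sections of $\mathcal A$ that are linearly independent over $\C(B)$. Let $\Phi$ be the polynomial of Proposition~\ref{vandermonde}, of type $(\alpha,\beta)$ with $\alpha/\beta=(d-1)/k$.

Evaluate $\Phi$ on the fibres of $\pi$, using local trivializations of $\mathcal A$. By homogeneity and symmetry, the results glue to a nonzero section $\Delta$ of the $\alpha$-th power of the norm of $\mathcal A$. This line bundle on $B$ has degree $\alpha\deg f$. Lemma~\ref{order} is local on the base, so it applies to $\Delta$ and gives
\[
\frac\beta2\deg\Ram\le\alpha\deg f.
\]
This is (1).

Now let $k=n$, and let $g_C$ be the genus of $C$. The Wronskian of the coordinate sections is a nonzero section of $\mathcal A^{n+1}\otimes K_C^{\binom{n+1}2}$. Let $E$ be its divisor. By the Riemann--Hurwitz formula and (1),
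\begin{align*}
\deg E&=(n+1)\deg f+\binom{n+1}2(2g_C-2)\\
&=(n+1)\deg f+\binom{n+1}2\bigl(d(2g-2)+\deg\Ram\bigr)\\
&\le d(n+1)\deg f+d\binom{n+1}2(2g-2).
\end{align*}
The hyperplanes $H_j$ through a point $f(p)$ are linearly independent. Complete their forms to a basis and expand the Wronskian in that basis. This gives
\[
\sum_j\ord_pf^*H_j\le E(p)+\binom{n+1}2.
\]
Summing over the at most $d|S|$ points of $\pi^{-1}(S)$ proves (2).

For the last assertion, take $\rho$, $\Sigma$ and the $H_{c,i}$ from Example~\ref{ex}. Let $B=\PP^1$ and $S=\{0,\infty\}$. For $N\ge1$, let $C$ be the smooth projective model of the curve $\rho(w)=z^N$, and let $\pi=z$. As before, $C$ is connected, the monodromy group is $S_d$, and $f=(1:w:\cdots:w^n)$ has span $n$.

The function $w$ has degree $N$ on $C$, so $\deg f=nN$. For each $c\in\Sigma$, all $N$ zeros of $w-c$ lie over $S$. The left side of (2) is therefore at least
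\[
2dN\sum_{i=1}^ni=d(n+1)\deg f.
\]
Since $2g-2+|S|=0$, this equals the right side.
\end{proof}

\end{document}
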